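\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\PP}{\mathbb{P}}

\title{\textbf{A short proof of the extremal clustering formula for non-stationary sequences}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distribution of the maximum of a weakly dependent sequence is governed at high levels by the expected number of clusters of exceedances. This was shown by O'Brien for stationary sequences, and by Auld and Papastathopoulos for non-stationary sequences with common margins. Their proofs obtain upper and lower bounds from two block decompositions on different scales, and pass to subsequences. We prove the non-stationary theorem, under the same hypotheses, from one recursion over adjacent blocks of a single length. The proof takes about a page and gives an explicit error bound for finite samples.
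\end{abstract}
\noindent{\bf Keywords:} Asymptotic independence of maxima, clustering of extremes, extremal index, non-stationary sequences, rate of convergence.

\section{Introduction}\label{Intro}

The effect of serial dependence on sample maxima is a classical subject, developed for stationary sequences by \cite{newell64}, \cite{loynes65}, \cite{lead74,lead83} and \cite{obrien87}. A theme of this work is that large values may arrive in groups. The chance that a high level is never exceeded then depends on how many groups are to be expected, and not simply on how many exceedances.

Consider random variables $X_1,X_2,\ldots$, each with distribution function $F$, and write $\bar F=1-F$, $M_{j,k}=\max\{X_{j+1},\ldots,X_k\}$ and $M_n=M_{0,n}$. Given a level $x_n$ and a run length $p_n$, say that a cluster ends at time $j$ if $X_j$ exceeds $x_n$ and the next $p_n$ observations do not. The expected number of clusters that end by time $n$ is
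\begin{equation}\label{lambda}
\lambda_n=\sum_{j=1}^{n}\PP(X_j>x_n,\ M_{j,j+p_n}\le x_n).
\end{equation}
For stationary sequences satisfying a weak mixing condition, and suitable $x_n$ and $p_n$, \cite{obrien87} proved that
\begin{equation}\label{formula}
\PP(M_n\le x_n)-e^{-\lambda_n}\to0,\quad\text{as } n\to\infty.
\end{equation}
Versions for stationary random fields are given by \cite{soja19} and \cite{ronn22}. Maxima of non-stationary sequences were studied by \cite{husl83,husl86} and, under conditions designed for dynamical systems, by \cite{ffv17}. The main theorem of \cite{auld21} is that (\ref{formula}) remains true when stationarity is weakened to equality of the marginal distributions.

The proof of \cite{auld21}, like that of \cite{soja19}, follows O'Brien's plan. First, $\PP(M_n\le x_n)$ is approximated by a product over large blocks, kept apart by small ones. Blocks of length $p_n$ then give the upper bound in (\ref{formula}). For the lower bound, one passes to a subsequence along which $\PP(M_n\le x_n)$ converges, disposes of the limits $0$ and $1$, and starts again with blocks of a much greater length $s_n$. The longer blocks are needed because the last $p_n$ observations of each block are discarded, and these have to be a negligible part of it.

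In this paper we show that the second decomposition is unnecessary. Cut the sample into adjacent blocks of length $p_n$. The number of clusters ending in a block is \emph{equal} to the indicator that the block contains an exceedance, except possibly when this block and the next \emph{both} contain one. The mixing condition makes that double event so unlikely that its probability can be summed over all the blocks. This gives the upper and lower bounds together. No subsequences, limiting cases or lemmas on products of triangular arrays are required, and the limit in $n$ is taken only at the end.

The individual tools are familiar. Classifying a block by its last exceedance is the device of \cite{obrien87}, and \cite{auld21} use it in both halves of their proof. Approximate factorization over adjacent intervals appears as a mixing condition in \cite{jak91}, and removing one block at a time is standard \citep{lead74}. In the stationary setting, related estimates for clusters and blocks can be found in \cite{segers05,segers06}, and the event that two neighbouring blocks both contain exceedances is studied by \cite{chen23} in connection with blocks estimators. Our contribution is to use this event in place of the second half of O'Brien's argument, in a way that needs no stationarity.

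Section \ref{Results} gives the mixing condition and states the theorem with its error bound. Section \ref{Example} compares the bound with the true error for a sequence with periodic dependence, and Section \ref{Proofs} contains the proofs, which rely on no outside results.

\section{Theoretical results}\label{Results}

\subsection{Notation, definitions and a preliminary result}

All limits are taken as $n\to\infty$. The variables $X_i$ share the distribution function $F$, and their joint distributions may change with time. For a finite set $A$ of positive integers, $|A|$ denotes its size and $M(A)=\max_{i\in A}X_i$, with $\max\emptyset=-\infty$. We often use the union bound
\begin{equation}\label{union}
\PP(M(A)>x_n)\le |A|\,\bar F(x_n).
\end{equation}
An interval is a set of consecutive integers, and two disjoint intervals are separated by $q$ if exactly $q$ integers lie between them. The following condition is that of \cite{obrien87}, in the form used by \citet[Definition 2.1]{auld21}.

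\begin{Definition}\label{AIM}
The sequence $\{X_n\}_{n=1}^\infty$ satisfies AIM$(x_n)$, asymptotic independence of maxima at the levels $x_n$, if there are positive integers $q_n=o(n)$ for which
\begin{equation}\label{alpha}
\alpha_n=\max\big|\PP(M(I_1\cup I_2)\le x_n)-\PP(M(I_1)\le x_n)\,\PP(M(I_2)\le x_n)\big|\to0.
\end{equation}
Here $I_1,I_2$ range over the subintervals of $\{1,\ldots,n\}$ that are separated by $q_n$ and have at least $q_n$ elements each.
\end{Definition}

The gap between the two intervals can be closed at a small cost.

\begin{lemma}\label{Adjacent}
Let $q_n$ and $\alpha_n$ be as in Definition \ref{AIM}. For integers $0\le j<k<l\le n$ with $k-j\ge q_n$ and $l-k\ge2q_n$,
\begin{equation}\label{adj}
\big|\PP(M_{j,l}\le x_n)-\PP(M_{j,k}\le x_n)\,\PP(M_{k,l}\le x_n)\big|\le\alpha_n+q_n\bar F(x_n).
\end{equation}
\end{lemma}

\subsection{Asymptotic distribution of $M_n$}

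We take levels $x_n$ such that
\begin{equation}\label{level}
\tau_n=n\bar F(x_n)\to\tau\in(0,\infty),
\end{equation}
and any positive integers $p_n$ such that
\begin{equation}\label{rates}
n\alpha_n=o(p_n),\qquad q_n=o(p_n),\qquad p_n=o(n).
\end{equation}
The limits (\ref{result1}) and (\ref{result2}) below are Theorem 2.1 of \cite{auld21}. We deduce them from the inequality (\ref{bound}), which has one term for each condition in (\ref{rates}).

\begin{theorem}\label{Main}
Suppose that $\{X_n\}_{n=1}^\infty$ has common marginal distribution $F$ and satisfies AIM$(x_n)$, and let $\lambda_n$ be given by (\ref{lambda}). Whenever $2q_n\le p_n\le n/2$,
\begin{equation}\label{bound}
\big|\PP(M_n\le x_n)-e^{-\lambda_n}\big|\le
2\Big\{\frac{n\alpha_n}{p_n}+\tau_n\frac{q_n}{p_n}+\tau_n(1+\tau_n)\frac{p_n}{n}\Big\}.
\end{equation}
In particular, under (\ref{level}) and (\ref{rates}),
\begin{equation}\label{result1}
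\PP(M_n\le x_n)-\exp\bigg\{-\sum_{j=1}^{n}\PP(X_j>x_n,\ M_{j,j+p_n}\le x_n)\bigg\}\to0
\end{equation}
and
\begin{equation}\label{result2}
\PP(M_n\le x_n)-F(x_n)^{n\gamma_n}\to0,\quad\text{where}\quad
\gamma_n=\frac1n\sum_{j=1}^{n}\PP(M_{j,j+p_n}\le x_n\mid X_j>x_n).
\end{equation}
\end{theorem}

\noindent\textbf{Remarks.} Put $\delta_n=\alpha_n+q_n/n$. The choice $p_n=\lceil n\delta_n^{1/2}\rceil$ makes each of the three fractions in (\ref{bound}) at most $2\delta_n^{1/2}$, so that under (\ref{level}) the error is $O(\delta_n^{1/2})$. Also, the margins enter the proof of (\ref{bound}) only through (\ref{union}), with $A\subseteq\{1,\ldots,n\}$. The inequality therefore holds for unequal margins too, with $\tau_n=n\max_{j\le n}\PP(X_j>x_n)$.

\section{Example}\label{Example}

Let $Z_1,Z_2,\ldots$ be independent with a continuous distribution function $F$, fix an integer $d\ge2$, and put $X_j=Z_{\lceil j/d\rceil}$. This sequence is non-stationary, its dependence structure has period $d$, and Definition \ref{AIM} holds with $q_n=d$ and $\alpha_n=0$. Choose $\bar F(x_n)=\tau/n$, and let $n$ and $p_n$ be multiples of $d$ with $p_n\to\infty$ and $p_n=o(n)$. Clusters can end only at multiples of $d$, and we find
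\[
\PP(M_n\le x_n)=(1-\tau/n)^{n/d},\qquad \lambda_n=\frac{\tau}{d}\,(1-\tau/n)^{p_n/d}.
\]
Hence $\gamma_n\to1/d$ and
\[
e^{-\lambda_n}-\PP(M_n\le x_n)\sim\frac{\tau^2}{d^2}\,e^{-\tau/d}\,\frac{p_n}{n}.
\]
The right side of (\ref{bound}) is $O(1/p_n+p_n/n)$ here, so it has the same order as the true error when $p_n\ge n^{1/2}$.

\section{Proofs}\label{Proofs}

We abbreviate $x_n$, $p_n$, $q_n$ and $\bar F(x_n)$ to $x$, $p$, $q$ and $\bar F$, and put $\varepsilon=\alpha_n+q\bar F$.

\subsection{Proof of Lemma \ref{Adjacent}.}

Let $I_1=\{j+1,\ldots,k\}$ and $I_2=\{k+q+1,\ldots,l\}$. On the left side of (\ref{adj}), delete the variables $X_{k+1},\ldots,X_{k+q}$, so that $M_{j,l}$ becomes $M(I_1\cup I_2)$ and $M_{k,l}$ becomes $M(I_2)$. By (\ref{union}), each of the two terms increases by an amount in $[0,q\bar F]$, so their difference changes by at most $q\bar F$. By (\ref{alpha}), the new difference is at most $\alpha_n$ in absolute value. \qed

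\subsection{Proof of Theorem \ref{Main}.}

Fix $n$ with $2q\le p\le n/2$, and define
\begin{align*}
B_i&=\{(i-1)p+1,\ldots,ip\}, & E_i&=\{M(B_i)>x\},\\
R_j&=\{X_j>x,\ M_{j,j+p}\le x\}, & \mu_i&=\textstyle\sum_{j\in B_i}\PP(R_j).
\end{align*}
Let $r=\lfloor n/p\rfloor-1$ and $1\le i\le r$, so that $B_i$ and $B_{i+1}$ lie in $\{1,\ldots,n\}$.

\medskip
\noindent\emph{One block.} For $j\in B_i$ we have $ip<j+p\le(i+1)p$. So $R_j$ can occur only if $j$ is the last time in $B_i$ at which $x$ is exceeded, and it does occur for that $j$ if $B_{i+1}$ contains no exceedance. Thus the events $R_j$, $j\in B_i$, are disjoint, and
\[
E_i\setminus E_{i+1}\ \subseteq\ \bigcup_{j\in B_i}R_j\ \subseteq\ E_i .
\]
Taking probabilities,
\begin{equation}\label{key}
0\le\PP(E_i)-\mu_i\le\PP(E_i\cap E_{i+1})\le\PP(E_i)\PP(E_{i+1})+\varepsilon\le(p\bar F)^2+\varepsilon .
\end{equation}
The third inequality is Lemma \ref{Adjacent} for the blocks $B_i$ and $B_{i+1}$, because $\PP(E\cap E')-\PP(E)\PP(E')$ is unchanged when $E$ and $E'$ are both replaced by their complements. Since $0\le\mu_i\le p\bar F$, we also have $0\le e^{-\mu_i}-1+\mu_i\le(p\bar F)^2$. Adding this to (\ref{key}) gives
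\begin{equation}\label{oneblock}
0\le e^{-\mu_i}-\PP(E_i^c)\le\varepsilon+2(p\bar F)^2 .
\end{equation}

\medskip
\noindent\emph{The recursion.} Let $g_i=\PP(M_{ip}\le x)$ and $g_0=1$. Then $|g_i-g_{i-1}\PP(E_i^c)|\le\varepsilon$, trivially for $i=1$ and by Lemma \ref{Adjacent} with $(j,k,l)=(0,(i-1)p,ip)$ for $i\ge2$. By (\ref{oneblock}),
\[
|g_i-g_{i-1}e^{-\mu_i}|\le2\varepsilon+2(p\bar F)^2 .
\]
Multiplication by $e^{-\mu_i}\le1$ does not enlarge the errors of earlier steps, so
\begin{equation}\label{sum}
\big|g_r-e^{-(\mu_1+\cdots+\mu_r)}\big|\le\sum_{i=1}^{r}|g_i-g_{i-1}e^{-\mu_i}|\le\frac{2n}{p}\big\{\varepsilon+(p\bar F)^2\big\}.
\end{equation}
There remain the times $rp+1,\ldots,n$, of which there are fewer than $2p$. Including them lowers $g_r$ to $\PP(M_n\le x)$ and lowers $e^{-(\mu_1+\cdots+\mu_r)}$ to $e^{-\lambda_n}$. Both decreases lie in $[0,2p\bar F]$, the first by (\ref{union}) and the second because $\PP(R_j)\le\bar F$. Hence (\ref{sum}) gives
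\[
\big|\PP(M_n\le x)-e^{-\lambda_n}\big|\le\frac{2n}{p}\big\{\alpha_n+q\bar F+(p\bar F)^2\big\}+2p\bar F,
\]
which is (\ref{bound}), as $\bar F=\tau_n/n$.

\medskip
\noindent\emph{The limit.} Under (\ref{level}) and (\ref{rates}) we have $2q_n\le p_n\le n/2$ for all large $n$, and the right side of (\ref{bound}) tends to zero. This proves (\ref{result1}). Finally, $\lambda_n=n\gamma_n\bar F$ and $0\le\gamma_n\le1$, so
\[
F(x_n)^{n\gamma_n}=\exp\{n\gamma_n\log(1-\bar F)\}=\exp\{-\lambda_n+O(n\bar F^2)\}=e^{-\lambda_n}+O(1/n),
\]
and (\ref{result2}) follows. \qed

\end{document}
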